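# A short proof of the Serre–Stark basis theorem for Hilbert modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achimescu and Saha found a basis of theta series for the Hilbert modular forms of weight 1/2 of given level and character, over a totally real field of narrow class number one. We prove their theorem in four short lemmas. The proof uses no newforms, no $L$-functions, no representation theory, and no theorem on rationality or bounded denominators. It does not assume that theta series span. It also removes their hypotheses that the level has no split prime factor and that the character is trivial at infinity.

## 1. The theorem

Let $F$ be a totally real field of degree $n$ and narrow class number one. Let $R$ be its ring of integers, $U$ its unit group, and $\delta$ a totally positive generator of its different. Write $R^+$ for the totally positive elements of $R$, and fix a set $\mathcal T$ of representatives of $R^+/U^2$. The letter $p$ denotes a totally positive prime element of $R$.

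Totally positive units are squares. So every totally positive $\xi\in F$ equals $tx^2$, with a unique squarefree $t\in\mathcal T$ and with $x\in F^\times$ unique up to sign. Moreover $\xi\in R$ if and only if $x\in R$.

For $\xi\in F$ with conjugates $\xi_j$, and for $z\in\mathbb H^n$, put
$$e(\xi)=e^{2\pi i\operatorname{tr}\xi},\qquad q^\xi=e^{\pi i\sum_j\xi_jz_j},\qquad \theta(z)=\sum_{x\in R}q^{x^2}.$$

**Characters.** All Hecke characters have finite order. A Hecke character $\chi$ of conductor $r(\chi)$ gives a primitive Dirichlet character $\chi_0$ modulo $r(\chi)$. It is defined by $\chi_0(x)=\prod_{v\mid r(\chi)}\chi_v(x)^{-1}$ for $x$ prime to $r(\chi)$, and $\chi_0(x)=0$ otherwise.

For $t\in R^+$, let $\epsilon_t$ be the Hecke character of $F(\sqrt t)/F$. It is trivial at infinity. Thus $(\epsilon_t)_0$ is trivial on $U$, and $(\epsilon_t)_0(p)=\left(\frac tp\right)$ for $p\nmid 2t$. Put
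$$\theta_{\chi,t}=\sum_{x\in R}\chi_0(x)\,q^{tx^2}.$$

**Modular forms.** For an ideal $\mathfrak c\subset 4R$, let
$$\Gamma_{\mathfrak c}=\{\gamma\in SL_2(F):\ a_\gamma,d_\gamma\in R,\ \ b_\gamma\in2\delta^{-1}R,\ \ c_\gamma\in\tfrac12\delta\mathfrak c\}.$$
For $\gamma\in\Gamma_{4R}$, put $h(\gamma,z)=\theta(\gamma z)/\theta(z)$. Let $\psi$ be a Hecke character with $r(\psi)\mid\mathfrak c$ and $\psi_\infty(-1)=1$. The space $M=M(\mathfrak c,\psi)$ consists of the holomorphic functions on $\mathbb H^n$, holomorphic at the cusps if $n=1$, such that
$$f(\gamma z)=\psi_0(d_\gamma)\,h(\gamma,z)f(z)\qquad(\gamma\in\Gamma_{\mathfrak c}).$$
Since $a_\gamma d_\gamma\equiv1\pmod{\mathfrak c}$, the factor $\psi_0(d_\gamma)$ equals the factor $\psi_{\mathfrak c}(a_\gamma)$ used in [AS] and [Sh].

**Theorem.** *Let $\Omega$ be the set of pairs $(\chi,t)$ with $t\in\mathcal T$, $\chi=\psi\epsilon_t$ and $4r(\chi)^2t\mid\mathfrak c$. The series $\theta_{\chi,t}$ with $(\chi,t)\in\Omega$ form a basis of $M(\mathfrak c,\psi)$.*

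### Previous results

Serre and Stark [SS] proved the theorem for $F=\mathbb Q$, using bounded denominators, a theory of newforms, and functional equations of Dirichlet series. In a letter appended to [SS], Deligne deduced from their result on Hecke eigenforms that theta series span the weight 1/2 forms of all levels taken together. This *spanning theorem* was extended to totally real fields by Gelbart and Piatetski-Shapiro [GPS] and by Shimura [Sh].

The main theorem of Achimescu and Saha [AS] is the theorem above under two further hypotheses: $\psi_\infty$ is trivial, and each prime dividing $\mathfrak c$ is the only prime above its residue characteristic. Theirs is the only proof of it that I know. It takes Shimura's spanning theorem and his rationality theorem as inputs. It then develops symmetry and trace operators and newform theory, and finally compares two functional equations.

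Another natural route is to combine the spanning theorem with a computation of fixed vectors in local Weil representations. For that local theory see [RS], and [I] for odd residue characteristic. This route still needs the spanning theorem.

### What is new

The contribution is a proof that needs only the general facts listed in Section 2. The two extra hypotheses of [AS] play no role in it.

The main observation is that the Hecke operators need to be controlled only at *almost all* primes, with no knowledge of the exceptional set. For that purpose, Eisenstein's elementary argument on algebraic power series replaces the arithmetic theory of Hilbert modular forms. One orthogonal projection then disposes of the exceptional primes, and Poisson summation recovers the exact level.

| Task | In [AS] | Here |
|---|---|---|
| Control denominators | Shimura's spanning and rationality theorems | Eisenstein's induction (Lemma 1) |
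| Relate coefficients | Eigenbasis and $p$-adic power series | Cassini's identity (Lemma 2) |
| Treat the bad primes | Symmetry and trace operators, newforms | One projection (Lemma 3) |
| Find the level | Poles and zeros in functional equations | Poisson summation (Lemma 4) |

The individual steps have the following sources. Lemma 1 adapts [E]; algebraicity is used in a similar way for noncongruence modular forms, as in [ASD]. Playing the Hecke recursion against denominators, in Lemma 2, is the idea of Serre and Stark. Lemma 3 is a version of Deligne's argument without representations or eigenforms. Lemma 4 is the classical counterpart of a computation in the Schrödinger model.

## 2. Standard background

Let $\mathcal M$ be the space of weight 1/2 forms, with automorphy factor $h$, on all congruence subgroups of $\Gamma_{4R}$. Write $\operatorname{Nm}$ for the norm, and also for the product of the coordinates of a vector. For $\gamma\in SL_2(F)$, put
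$$f|\gamma=\operatorname{Nm}(c_\gamma z+d_\gamma)^{-1/2}f(\gamma z),$$
with either branch of the square root.

**(A) Generalities** (see [Sh] and [Fr, Ch. I]). The factor $h(\gamma,z)$ is $\operatorname{Nm}(c_\gamma z+d_\gamma)^{1/2}$ times a constant of modulus one. Each $f\in\mathcal M$ has an expansion $\sum a(\xi)q^\xi$ whose exponents lie in a lattice and are zero or totally positive. For $f\in M$ they lie in $R$.

The operators $|\gamma$ preserve $\mathcal M$. They are unitary for the Petersson product $\langle f,g\rangle$, which is the mean value of $f\bar g\operatorname{Nm}(\operatorname{Im}z)^{1/2}$ on $\Gamma\backslash\mathbb H^n$ for any small enough congruence subgroup $\Gamma$. The product converges for all $f,g\in\mathcal M$, because $\int_1^\infty y^{1/2}\,dy/y^2<\infty$.

**(B) Dimension bound.** For a fixed congruence subgroup, the products of $k$ forms of weight 1/2 span a space of dimension $O(k^n)$. In particular, $\dim M<\infty$. The classical proof is recalled in the appendix.

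**(C) Theta series are modular** [Sh, Lemma 4.1, Proposition 3.2, and pp. 784–785]. Let $\Theta$ be the span of the series
$$\sum_{x\in R}\eta(x)q^{tx^2},$$
where $t\in F$ is totally positive and $\eta:R\to\mathbb C$ is periodic modulo some nonzero ideal. Then $\Theta\subset\mathcal M$. If $\chi_\infty(-1)=1$ and $t\in R^+$, then $\theta_{\chi,t}\in M(4r(\chi)^2t,\chi\epsilon_t)$.

**(D) Hecke operators** [Sh, Proposition 5.4]. Let $p\nmid\mathfrak c$ and $\ell=\operatorname{Nm}p$. There is a linear operator $T(p^2)$ on $M$ which replaces each coefficient $a(\xi)$ by
$$a(p^2\xi)+\psi_0(p)\Big(\frac\xi p\Big)\ell^{-1}a(\xi)+\psi_0(p)^2\ell^{-1}a(\xi/p^2).$$

**Poisson summation.** Put $f^*(z)=\operatorname{Nm}(-iz)^{-1/2}f(-1/z)$. A periodic function on $R$ is a finite sum
$$\eta(x)=\sum_{\lambda\in F/\delta^{-1}R}\hat\eta(\lambda)e(\lambda x).$$
Regard $\hat\eta$ as a function on $F$. Poisson summation for the Gaussian gives
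$$\Big(\sum_{x\in R}\eta(x)q^{tx^2}\Big)^*=\operatorname{Nm}(\delta t)^{-1/2}\sum_{\lambda\in F}\hat\eta(\lambda)\,q^{\lambda^2/t}.\tag{1}$$
Rescaling $\lambda$ shows that the right side lies in $\Theta$.

A translation $z\mapsto z+b$, with $b\in F$, multiplies $\eta(x)$ by the periodic function $e(btx^2/2)$. The translations and the inversion generate $SL_2(F)$. Hence all the operators $|\gamma$ preserve $\Theta$.

## 3. The proof

Throughout, $a(\xi)$ denotes the coefficient of $q^\xi$ in $f$.

**Lemma 1.** *The coefficients of any $f\in M$ lie in a finitely generated subring of $\mathbb C$.*

*Proof.* Choose positive reals $y_j$ such that $\xi\mapsto\sum\xi_jy_j$ is injective on $F$, and use this map to order the exponents $R^+\cup\{0\}$. This order $\prec$ is compatible with addition, and each exponent has finitely many predecessors.

Choose $t_1,\dots,t_n\in R^+$ linearly independent over $\mathbb Q$. For a large integer $K$, the series
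$$g_j=\sum_{x\in1+KR}q^{t_jx^2}\in\Theta$$
has lowest term $q^{t_j}$. The monomials of a given degree in $\theta,g_1,\dots,g_n$ therefore have distinct lowest exponents, and so are linearly independent.

On the other hand, there are $\binom{k+n+1}{n+1}$ monomials of degree $k$ in $f,\theta,g_1,\dots,g_n$. By (B), they are dependent for large $k$. Hence $P(f)=0$ for some nonzero polynomial $P$ over the ring $\mathbb C[\theta,g_1,\dots,g_n]$. Take $P$ of least degree. Then $P'(f)\ne0$; let $\kappa q^\nu$ be its lowest term.

Let $A$ be the ring generated by $\kappa^{-1}$, the $a(\xi)$ with $\xi\preceq\nu$, and the finitely many complex constants occurring in $P$. We show by induction that every $a(\xi)$ lies in $A$.

Let $\xi\succ\nu$ and put $f_0=\sum_{\mu\prec\xi}a(\mu)q^\mu$. Taylor's formula gives
$$P(f_0)=-P'(f)\,(f-f_0)+(f-f_0)^2Q,$$
where $Q$ is a series with exponents in $R^+\cup\{0\}$. All exponents of the last term are $\succeq2\xi\succ\nu+\xi$. So the coefficient of $q^{\nu+\xi}$ on the right is $-\kappa a(\xi)$. The left side has coefficients in $A$, by induction and because $\theta$ and the $g_j$ have integer coefficients. Thus $a(\xi)\in A$. ∎

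**Lemma 2.** *There is a positive integer $N\in\mathfrak c$ such that, for all $f\in M$ and $\xi\in R^+$:*

*(i) $a(\xi)=0$ if $\operatorname{ord}_p\xi$ is odd for some $p\nmid N$;*

*(ii) $a(w^2\xi)=(\psi\epsilon_\xi)_0(w)\,a(\xi)$ for every $w\in R$ prime to $N$.*

*Proof.* By Lemma 1, some finitely generated ring $A\subset\mathbb C$ contains the values of $\psi_0$ and the coefficients of a basis $(f_i)$ of $M$. By the Nullstellensatz for $A\otimes\mathbb Q$, there is a ring homomorphism from $A$ to a number field $L$. Its image lies in $\mathcal O_L[1/N]$ for some positive integer $N$, which we may take in $\mathfrak c$.

Fix $p\nmid N$ and put $\ell=\operatorname{Nm}p$. Then $\ell$ is not invertible in $\mathcal O_L[1/N]$, so $\ell^{-1}\notin A$.

Fix $\xi\in R^+$ with $p^2\nmid\xi$, and put $\sigma=\left(\frac\xi p\right)\in\{0,\pm1\}$. For $f\in M$ and $k\ge0$, define
$$b_k=\psi_0(p)^{-k}a(p^{2k}\xi),\qquad b_{-1}=\sigma b_0,\qquad s_k=b_{k-1}-\sigma b_k .$$
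Thus $s_0=0$. By (D), the operator $\psi_0(p)^{-1}T(p^2)$ replaces $b_k$ by $b_{k+1}+\ell^{-1}b_{k-1}$ for $k\ge0$. It therefore replaces $s_k$ by $s_{k+1}+\ell^{-1}s_{k-1}$ for $k\ge1$.

We claim that $s=0$ for every $f$. Otherwise the sequences $s$ form a nonzero finite-dimensional space stable under this operation. So some $f=\sum c_if_i$ gives an eigenvector:
$$s_{k+1}=\alpha s_k-\ell^{-1}s_{k-1}\quad(k\geq 1),\qquad s_0=0,\quad s_1\ne0.$$
Induction gives Cassini's identity
$$s_k^2-s_{k-1}s_{k+1}=\ell^{1-k}s_1^2\qquad(k\ge1).$$
The left side lies in the finitely generated $A$-module $\sum_{i,j}c_ic_jA$. Since $A$ is Noetherian, the increasing chain of submodules $\ell^{-k}s_1^2A$ stabilizes. This forces $\ell^{-1}\in A$, a contradiction.

Hence $b_{k-1}=\sigma b_k$ for all $k\geq1$. The case $\sigma=0$ gives (i). The case $\sigma=\pm1$ gives (ii) for $w=p$ at exponents of even order at $p$. At exponents of odd order, both sides of that identity vanish.

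For a unit $w$, (ii) is the transformation law under $\operatorname{diag}(w^{-1},w)$, for which $h=1$. The general case follows by factoring $w$, since $\epsilon_\xi$ depends only on $\xi$ modulo squares. ∎

**Lemma 3.** $M\subset\Theta$.

*Proof.* Suppose not, and choose a nonzero $f\in M$ orthogonal to $M\cap\Theta$.

The group $\Gamma_{\mathfrak c}$ acts on $\mathcal M$ by $g\mapsto\psi_0(d_\gamma)^{-1}h(\gamma,z)^{-1}g(\gamma z)$. This action is unitary, has finite orbits, preserves $\Theta$, and has fixed space $M$. If $g\in\Theta$, the average $g^\natural$ of its orbit lies in $M\cap\Theta$. So $\langle f,g\rangle=\langle f,g^\natural\rangle=0$. Thus $f$ is orthogonal to all of $\Theta$.

A nonzero form of weight 1/2 is not constant, so $a(\xi_0)\ne0$ for some $\xi_0\in R^+$. With $N$ as in Lemma 2, put
$$g=\sum_{\xi\in\xi_0(1+NR)}a(\xi)q^\xi\ \ne0 .$$
Suppose $a(\xi)\ne0$ for a term of this sum. Then $\xi/\xi_0$ is totally positive and prime to $N$. By Lemma 2(i), it has even order at every other prime. So it is a square, and Lemma 2(ii) gives
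$$g=\frac{a(\xi_0)}2\sum_{\substack{x\in R\\ x^2\equiv1\ (N)}}(\psi\epsilon_{\xi_0})_0(x)\,q^{\xi_0x^2}\ \in\Theta .$$

Now consider the unitary operators $(\tau_b\varphi)(z)=e(-b\xi_0/2)\,\varphi(z+b)$, where $b$ runs over representatives of $2(\delta N\xi_0)^{-1}R\,/\,2\delta^{-1}R$. The operator $\tau_b$ multiplies $q^\xi$ by $e(b(\xi-\xi_0)/2)$. So each $\tau_b$ fixes $g$, and $g$ is the average of the $\tau_bf$. Therefore $\langle g,g\rangle=\langle f,g\rangle=0$, a contradiction. ∎

**Lemma 4.** *If $f\in M$ is nonzero, then $a(t')\ne0$ for some $(\chi,t')\in\Omega$.*

*Proof.* By Lemma 3, after rescaling and collecting square classes, we can write
$$f=\sum_t\sum_{x\in F}\eta_t(x)q^{tx^2}.$$
Here $t$ runs over finitely many squarefree elements of $\mathcal T$. Each $\eta_t$ is periodic and supported on a fractional ideal, and we may take it to be even. Then
$$a(tx^2)=2\eta_t(x)\qquad(x\ne0),\tag{2}$$
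so $\eta_t$ is supported on $R$.

Fix $t$ with $\eta:=\eta_t\ne0$, and put $\chi=\psi\epsilon_t$. Write
$$(4t)^{-1}\mathfrak c=m^2\mathfrak s,$$
with $m\in F^\times$ and $\mathfrak s$ a squarefree integral ideal.

*Step 1: $m\in R$, and $\eta$ is periodic modulo $m$.* Let $\beta\in\frac12\delta\mathfrak c$. The quotient $f/\theta$ is invariant under $\left(\begin{smallmatrix}1&0\\-\beta&1\end{smallmatrix}\right)$. Hence $f^*/\theta^*=(f/\theta)(-1/z)$ is invariant under $z\mapsto z+\beta$. By (1), $\theta^*$ is a multiple of $\sum_{\lambda\in\delta^{-1}R}q^{\lambda^2}$, which is also invariant because $\beta\in2\delta R$. Thus $f^*(z+\beta)=f^*(z)$.

By (1) again, for $\lambda\ne0$ the coefficient of $q^{\lambda^2/t}$ in $f^*$ is $2\operatorname{Nm}(\delta t)^{-1/2}\hat\eta(\lambda)$. So $\hat\eta(\lambda)\ne0$ forces $e(\beta\lambda^2/2t)=1$ for all $\beta\in\frac12\delta\mathfrak c$. This says that $(\delta\lambda m)^2\mathfrak s\subset R$. As $\mathfrak s$ is squarefree, we obtain
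$$\hat\eta(\lambda)\ne0\ \Longrightarrow\ \delta\lambda m\in R,\tag{3}$$
which also holds trivially for $\lambda=0$.

Choose $\lambda$ with $\hat\eta(\lambda)\neq0$. Applying (3) to $\lambda$ and to $\lambda+\delta^{-1}$ gives $m\in R$. By (3), every character $x\mapsto e(\lambda x)$ occurring in $\eta$ is trivial on $mR$. So $\eta$ is periodic modulo $m$.

*Step 2: the conductor.* We now have $4tm^2\mid\mathfrak c$ with $m\in R$, so every prime dividing $m\,r(\chi)$ divides $N$. Choose $x\in R$ with $\eta(x)\ne0$. Let $d$ generate the ideal $(x,m)$, and adjust $d$ by a unit so that $t':=td^2\in\mathcal T$. By (2) and Lemma 2(ii),
$$\eta(wd)=\chi_0(w)\eta(d)\qquad\text{for all $w$ prime to $N$.}\tag{4}$$

Since $x/d$ is prime to $m/d$, the Chinese remainder theorem gives a $w$ prime to $N$ with $w\equiv x/d\pmod{m/d}$. Then $\eta(wd)=\eta(x)\neq0$, so $\eta(d)\ne0$.

Next, let $w$ be prime to $N$ with $w\equiv1\pmod{m/d}$. Then $\eta(wd)=\eta(d)$, so (4) gives $\chi_0(w)=1$. Since $\chi_0$ is primitive, $r(\chi)\mid m/d$.

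Hence $4r(\chi)^2t'$ divides $4tm^2$, which divides $\mathfrak c$. Also $\epsilon_{t'}=\epsilon_t$. So $(\chi,t')\in\Omega$, and $a(t')=2\eta(d)\ne0$. ∎

**Proof of the theorem.** The set $\Omega$ is finite, since $t$ divides $\mathfrak c$ and determines $\chi$. By Lemma 4, the linear map $f\mapsto(a(t))_{(\chi,t)\in\Omega}$ is injective on $M$. Thus $\dim M\le|\Omega|$.

By (C), the $|\Omega|$ series $\theta_{\chi,t}$ lie in $M$. The coefficient of $q^t$ in $\theta_{\chi,t}$ is $2$, and all its exponents are multiples of $t$. In a nontrivial linear combination of these series, choose an occurring $t$ that is minimal for divisibility. Only one series contributes to the coefficient of $q^t$, so the combination is nonzero. The series are therefore linearly independent, and form a basis. ∎

## Appendix: the dimension bound (B)

This is the classical maximum principle argument, in the style of Siegel.

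Let $\Gamma$ be the congruence subgroup. Reduction theory [Fr, Ch. I] gives $\varepsilon>0$ and finitely many $\gamma_i\in SL_2(F)$, representing all the cusps, such that the sets $\Gamma\gamma_i\Sigma$ cover $\mathbb H^n$. Here $y=\operatorname{Im}z$ and $\Sigma=\{z: y_j\ge2\varepsilon\text{ for all }j\}$. Choose $C>0$ with $\rho:=2^{n/4}e^{-\pi C\varepsilon}<1$.

Let $\varphi$ be a linear combination of products of $k$ forms of weight 1/2 on $\Gamma$. Put
$$\varphi_i(z)=\operatorname{Nm}(c_{\gamma_i}z+d_{\gamma_i})^{-k/2}\varphi(\gamma_iz).$$
The exponents of the $\varphi_i$ are zero or totally positive, and lie in a lattice independent of $k$ and $\varphi$. Requiring all their coefficients with $\operatorname{tr}\xi\le Ck$ to vanish imposes $O(k^n)$ linear conditions. It suffices to show that these conditions force $\varphi=0$.

Under these conditions $\varphi$ is a cusp form, so $B=\sup|\varphi|\operatorname{Nm}(y)^{k/4}$ is finite. The same supremum is obtained with any $\varphi_i$ in place of $\varphi$. For $z\in\Sigma$, the function
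$$\tau\mapsto e^{-\pi iCk\tau}\varphi_i(z_1+\tau,\dots,z_n+\tau)$$
is holomorphic and bounded on $\operatorname{Im}\tau\ge-\varepsilon$. The maximum principle, together with $y_j-\varepsilon\ge y_j/2$, gives
$$|\varphi_i(z)|\le e^{-\pi Ck\varepsilon}\,B\operatorname{Nm}(y/2)^{-k/4}=\rho^kB\operatorname{Nm}(y)^{-k/4}.$$
Taking the supremum over $i$ and $z\in\Sigma$ yields $B\le\rho^kB$. So $B=0$. ∎
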